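\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage[round]{natbib}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem*{problem}{Open Problem}

\title{Characterizing the fractional endowments that admit\\ efficient and strategy-proof exchange in housing markets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We study housing markets in which $n$ agents own and trade probability shares of $n$ houses. \textsl{Individual rationality}, \textsl{ordinal efficiency}, and \textsl{strategy-proofness} are known to be compatible at deterministic endowments and incompatible, for ordinal rules, at some particular fractional ones \citep{AS}. We decide the question for every endowment, which solves a problem raised by \citet{SNRS}. For $n\geq 4$, an ordinal rule with the three properties exists if and only if the endowment is deterministic; for $n\leq 3$, one always exists (Theorem~\ref{thm:ordinal}). The answer is the same if only \textsl{pair efficiency} is required. If rules may use cardinal utilities and must be \textsl{ex ante efficient}, then every fractional endowment is ruled out already for $n\geq 3$ (Theorem~\ref{thm:cardinal}). At deterministic endowments, the top trading cycles rule is the only possibility, even among cardinal rules (Theorem~\ref{thm:ttc}).\smallskip

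\noindent\textbf{Keywords:} Fractional endowments; housing markets; pair efficiency; random assignment; strategy-proofness; top trading cycles.\smallskip

\noindent\textbf{JEL codes:} C78, D47, D82.
\end{abstract}

\section{Introduction}

In the \textit{housing market} of \citet{SS}, every agent brings one house to the market and leaves with one house, and no money changes hands. With strict preferences, Gale's top trading cycles (TTC) rule is \textsl{individually rational}, \textsl{Pareto efficient}, and \textsl{strategy-proof} \citep{RP,Roth}. \citet{Ma} proves that no other deterministic rule has these properties, and \citet{Ekici} shows that it suffices to require efficiency for pairs of agents.\smallskip

Often, however, agents do not own whole houses. They may hold time shares, or chances in a lottery that a new procedure is meant to replace. \citet{AS} study such \textit{fractional endowments}. They consider \textit{ordinal} rules, which use only the agents' rankings of houses, and find an endowment at which no such rule is \textsl{individually rational}, \textsl{ordinally efficient}, and \textsl{strategy-proof}. \citet{Aziz} gives a five-agent endowment at which the conflict persists under a weak form of \textsl{strategy-proofness}. \citet{Nesterov} obtains the conflict at equal division for four or more agents.\smallskip

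Each of these results concerns a specially chosen endowment. A market designer faces one given endowment and needs a rule for that endowment only. \citet{SNRS} therefore raise the problem of which sets of doubly stochastic endowment matrices escape the impossibility. As a first step, they show that at deterministic endowments the TTC rule is the only ordinal rule with the three properties. \citet{DRSS} extend this to \textsl{pair efficiency}. (Both papers need only a weakened incentive property.)\smallskip

We solve this problem completely. With at least four agents, \textit{every} endowment that is not deterministic leads to an impossibility, even if \textsl{ordinal efficiency} is weakened to \textsl{pair efficiency}. With at most three agents, none does (Theorem~\ref{thm:ordinal}). For instance, take a Shapley-Scarf market with four or more agents, and let two of them exchange an arbitrarily small share of their houses beforehand. Then no ordinal rule with the three properties remains.\smallskip

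The main tool is an identity that holds for all \textsl{pair efficient} and \textsl{strategy-proof} ordinal rules (Proposition~\ref{prop:identity}). It uses no symmetry among agents, which is why it can be applied to arbitrary endowments. It also gives a short proof of the impossibility theorem of \citet{BM}.\smallskip

Next, we let rules depend on von Neumann-Morgenstern utilities, as in \citet{HZ}, and ask for \textsl{ex ante efficiency}. \citet{Zhou} shows that with three or more agents such a rule cannot be both \textsl{strategy-proof} and symmetric. We replace symmetry by \textsl{individual rationality} and again decide every endowment: with three or more agents, only the deterministic ones admit a rule (Theorem~\ref{thm:cardinal}). The impossibility theorems of \citet{Hurwicz} and \citet{Serizawa} for classical exchange economies do not apply here, since utilities are linear and each agent's shares must add up to one. Finally, we show that the characterizations of \citeauthor{Ma} and \citeauthor{Ekici} remain true when both lotteries and cardinal information are allowed (Theorem~\ref{thm:ttc}).\smallskip

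Section~\ref{sec:model} sets up the model. Section~\ref{sec:ttc} uses the TTC rule to obtain all existence statements. Section~\ref{sec:results} contains the three theorems. Section~\ref{sec:discussion} draws consequences for assignment without endowments, and Section~\ref{sec:conclusion} concludes.

\section{The model}\label{sec:model}

\subsection{Housing markets with fractional endowments}

Let $N=\{1,\ldots,n\}$, $n\geq 2$, be a set of \textbf{agents} and $H$ a set of $n$ \textbf{houses}. An \textbf{allocation} is a nonnegative matrix $x=(x_{ih})_{i\in N,h\in H}$ whose rows and columns sum to one. Row $x_i$ is agent $i$'s lottery, and $x_i(X)=\sum_{h\in X}x_{ih}$ for $X\subseteq H$. Agent $i$ \textbf{holds} $h$ at $x$ if $x_{ih}>0$. An allocation is \textbf{deterministic} if it is a permutation matrix, and \textbf{fractional} otherwise.\medskip

The \textbf{endowment} is a fixed allocation $\omega$. Agent $i$ \textbf{owns} $h$, or is an \textbf{owner} of $h$, if $\omega_{ih}>0$.\medskip

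Let $\mathcal{U}$ be the set of vectors in $\mathbb{R}^H$ with pairwise distinct coordinates. Agent $i$ has a \textbf{utility vector} $u_i\in\mathcal{U}$ and evaluates $x_i$ by $u_i\cdot x_i$. The vector $u_i$ induces a strict \textbf{ranking} $\succ_i$ of the houses, which we write as a list from best to worst. An \textbf{upper set} of $\succ_i$ is an initial segment of this list. For a real number $r$, let $[r]_+=\max\{r,0\}$.

\subsection{Properties of allocations}

Fix a profile $(u_i)_{i\in N}\in\mathcal{U}^N$ and an allocation $x$.

\begin{definition}[\textbf{Individual rationality}]
Allocation $x$ is \textbf{individually rational} if $u_i\cdot x_i\geq u_i\cdot\omega_i$ for all $i\in N$.
\end{definition}

\begin{definition}[\textbf{Efficiency}]
Allocation $x$ is
\begin{itemize}
\item \textbf{ex ante efficient} if no allocation $y$ satisfies $u_i\cdot y_i\geq u_i\cdot x_i$ for all $i$, with at least one strict inequality;
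\item \textbf{ordinally efficient} if no allocation $y\neq x$ satisfies $y_i(X)\geq x_i(X)$ for all $i$ and all upper sets $X$ of $\succ_i$;
\item \textbf{pair efficient} if there are no agents $i,j$ and houses $g,h$ such that $i$ holds $g$, $j$ holds $h$, $h\succ_i g$, and $g\succ_j h$.
\end{itemize}
\end{definition}

Each of the three efficiency notions implies the next.

\subsection{Rules and their properties}

A \textbf{rule} $\varphi$ selects an allocation for each profile in $\mathcal{U}^N$. Since $\omega$ is fixed, a rule may be tailored to it in any way. A rule has one of the above properties if the selected allocation has it at every profile. A rule is \textbf{ordinal} if it depends only on the induced rankings; we then write $\varphi(\succ)$.

\begin{definition}[\textbf{Strategy-proofness}]
A rule $\varphi$ is \textbf{strategy-proof} if $u_i\cdot\varphi_i(u_i,u_{-i})\geq u_i\cdot\varphi_i(u_i',u_{-i})$ for all profiles, all $i\in N$, and all $u_i'\in\mathcal{U}$.
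\end{definition}

For ordinal rules, \textsl{individual rationality} and \textsl{strategy-proofness} are equivalent to their usual formulations by stochastic dominance. We need only the following consequences.

\begin{lemma}\label{lem:basic}
Let $\varphi$ be an ordinal rule and $X$ an upper set of $\succ_i$.
\begin{itemize}
\item[\emph{(a)}] If $\varphi$ is \textsl{strategy-proof} and $X$ is also an upper set of $\succ_i'$, then $\varphi_i(\succ)(X)=\varphi_i(\succ_i',\succ_{-i})(X)$.
\item[\emph{(b)}] If $\varphi$ is \textsl{individually rational}, then $\varphi_i(\succ)(X)\geq\omega_i(X)$. Equality holds if $X$ is an upper set of every agent's ranking.
\end{itemize}
\end{lemma}

\begin{proof}[\textbf{Proof}]
The indicator vector of $X$ is a limit of utility vectors that induce $\succ_i$. Passing to this limit gives ``$\geq$'' in (a) and in (b). For (a), exchange the roles of the two rankings. For the equality in (b), note that both sides sum to $|X|$ over all agents.
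\end{proof}

\section{Random top trading cycles rules}\label{sec:ttc}

Let $e$ be a deterministic allocation, viewed as an endowment. The \textbf{TTC algorithm} repeats the following step until no agent is left. Each remaining agent points to the owner of his best remaining house. One of the resulting cycles is chosen, and its members leave with their best remaining houses. The outcome does not depend on the order in which cycles are chosen, and it defines the \textbf{TTC rule} $\mathrm{TTC}^e$. This rule is \textsl{individually rational} with respect to $e$ and \textsl{strategy-proof}, and its outcome is not Pareto dominated by any deterministic allocation \citep{SS,RP,Roth}.\medskip

By the Birkhoff-von Neumann theorem, $\omega$ is a convex combination $\sum_e\lambda_e e$ of deterministic allocations. Given such a decomposition, we call $\sum_e\lambda_e\mathrm{TTC}^e$ a \textbf{random TTC rule}. With uniform weights, this is the core from random endowments of \citet{AbS}. The next proposition collects standard facts. Part (ii) reflects the observation of \citet{BM} that ex post and ordinal efficiency coincide for three agents.

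\begin{proposition}\label{prop:existence}
Every random TTC rule is ordinal, \textsl{individually rational}, and \textsl{strategy-proof}. Moreover, it is
\begin{itemize}
\item[\emph{(i)}] \textsl{ex ante efficient} if $\omega$ is deterministic or $n=2$;
\item[\emph{(ii)}] \textsl{ordinally efficient} if $n=3$.
\end{itemize}
\end{proposition}

\begin{proof}[\textbf{Proof}]
The first statement follows by averaging over $e$. Let $x$ be the allocation selected at some profile.\smallskip

\noindent\textbf{(i)} Let $\omega$ be deterministic and let $y$ make nobody worse off than $x$. At $y$, the members of the first cycle must receive their best houses for sure. Then the members of the second cycle must receive their best remaining houses for sure, and so on. Hence $y=x$. If $n=2$, then either both agents receive their best house, or they have the same ranking and every allocation is \textsl{ex ante efficient}.\smallskip

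\noindent\textbf{(ii)} If the three agents have different best houses, each receives his own best house. Otherwise some house is best for a majority, so the majority relation on the three houses is transitive. Choose $p\in\mathbb{R}^H$ with $p_h>p_g$ whenever a majority prefers $h$ to $g$. Suppose that $i$ holds $g$ at $x$ and $h\succ_i g$. Some $\mathrm{TTC}^e$ assigns $g$ to $i$, and the agent to whom it assigns $h$ must also prefer $h$ to $g$. Thus $p_h>p_g$.

Now let $y_i(X)\geq x_i(X)$ for all $i$ and all upper sets $X$ of $\succ_i$. Then $y_i$ arises from $x_i$ by moving probability to houses that $i$ prefers. Hence $p\cdot y_i\geq p\cdot x_i$, strictly if $y_i\neq x_i$. Since $\sum_i p\cdot y_i=\sum_i p\cdot x_i$, we get $y=x$.
\end{proof}

With four agents, averaging can destroy efficiency.

\begin{example}[\textbf{A random TTC rule that is not pair efficient}]\label{ex:four}
Agent 1 owns all of $b$, agent 2 owns all of $c$, and agents 3 and 4 both own positive shares of $a$ and $d$. The rankings are
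\[
\succ_1:\ acbd,\qquad \succ_2:\ abcd,\qquad \succ_3:\ cabd,\qquad \succ_4:\ bacd.
\]
If agent 3 draws $a$, he trades with agent 2, and agent 1 keeps $b$. If agent 4 draws $a$, he trades with agent 1, and agent 2 keeps $c$. On average, agent 1 holds $b$ and agent 2 holds $c$, and both would gain by swapping.\hfill$\diamond$
\end{example}

\section{Two impossibility results and a characterization}\label{sec:results}

\subsection{Ordinal rules}

\begin{theorem}[\textbf{Endowments that admit an ordinal rule}]\label{thm:ordinal}
An ordinal rule satisfying \textsl{individual rationality}, \textsl{ordinal efficiency}, and \textsl{strategy-proofness} exists if and only if $n\leq 3$ or $\omega$ is deterministic. The same is true with \textsl{pair efficiency} in place of \textsl{ordinal efficiency}.
\end{theorem}

Call $\omega$ \textbf{admissible} if some ordinal rule is \textsl{individually rational}, \textsl{pair efficient}, and \textsl{strategy-proof}. We derive three necessary conditions for admissibility (Lemmas~\ref{lem:two}--\ref{lem:block}). We then show that for $n\geq 4$ no fractional endowment meets all three.\medskip

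The first condition comes from an identity in which the endowment plays no role. Let $n\geq 4$ and fix distinct houses $a,c,d$. Put $G=H\setminus\{a,c,d\}$, $A=G\cup\{a\}$, and $B=\{c,d\}$. Listing the houses of $G$ in a fixed order, define the rankings
\[
\succ^+:\ a,G,c,d,\qquad\quad \succ^-:\ G,a,c,d,\qquad\quad \succ^*:\ a,c,d,G.
\]

\begin{proposition}\label{prop:identity}
Let $\varphi$ be a \textsl{pair efficient} and \textsl{strategy-proof} ordinal rule. For $S\subseteq N$, let $x^S$ be the allocation it selects when the agents in $S$ report $\succ^+$ and all others report $\succ^-$. Then, summing over unordered pairs of distinct agents,
\begin{equation}\label{eq:identity}
\sum_{\{i,j\}}\Big[x^{\{i,j\}}_i(B)+x^{\{i,j\}}_j(B)-1\Big]_+=1.
\end{equation}
\end{proposition}

The proof takes an alternating sum over $2^n$ profiles. This device is familiar from the study of budget balance in mechanisms with money \citep{Walker}.

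\begin{proof}[\textbf{Proof}]
Let $f(S)=\sum_{t\in S}x^S_{ta}$. We first show that
\begin{equation}\label{eq:alternating}
\sum_{S\subseteq N}(-1)^{|S|}f(S)=0.
\end{equation}
Fix $t\in N$. For $S\ni t$, let $z^S$ be the allocation selected when $t$ reports $\succ^*$, the other agents in $S$ report $\succ^+$, and the rest report $\succ^-$. By Lemma~\ref{lem:basic}(a), $z^S_{ta}=x^S_{ta}$. Suppose that $t$ holds some $g\in G$ at $z^S$. Then $z^S_{tc}<1$, so another agent holds $c$. That agent prefers $g$ to $c$ while $t$ prefers $c$ to $g$, contradicting \textsl{pair efficiency}. Therefore
\[
x^S_{ta}=z^S_t(A)=|A|-\sum_{i\neq t}z^S_i(A).
\]
The set $A$ is an upper set of both $\succ^+$ and $\succ^-$. By Lemma~\ref{lem:basic}(a), for $i\neq t$ the number $z_i^S(A)$ is unchanged when $i$ is added to or removed from $S$. Its alternating sum over the sets $S\ni t$ thus vanishes, as does that of the constant $|A|$. Hence $\sum_{S\ni t}(-1)^{|S|}x^S_{ta}=0$, and summing over $t$ gives \eqref{eq:alternating}.

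Next we compute $f(S)$. Clearly $f(S)\leq 1$ and $f(S)\leq\sum_{i\in S}x_i^S(A)$. If both inequalities were strict, an agent outside $S$ would hold $a$ and an agent in $S$ would hold a house of $G$, contradicting \textsl{pair efficiency}. Thus
\[
1-f(S)=\Big[1-\sum_{i\in S}x^S_i(A)\Big]_+=\Big[\sum_{i\in S}x_i^S(B)-|S|+1\Big]_+.
\]
By \eqref{eq:alternating}, the alternating sum of these numbers is zero. The empty set contributes $1$. For $S=\{i\}$ the number is $x_i^{\{i\}}(B)$, which equals $x_i^{\emptyset}(B)$ by Lemma~\ref{lem:basic}(a). So the singletons together contribute $-2$. Sets with $|S|\geq 3$ contribute nothing, because $\sum_{i\in S}x_i^S(B)\leq 2$. Hence the pairs contribute $1$.
\end{proof}

\begin{lemma}[\textbf{Pairs of houses}]\label{lem:two}
Let $n\geq 4$, let $\omega$ be admissible, and let $c\neq d$ be houses. Then at most three agents own $c$ or $d$, or else $\omega_i(\{c,d\})=1$ for some agent $i$.
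\end{lemma}

\begin{proof}[\textbf{Proof}]
Let $q_i=\omega_i(\{c,d\})$, so that $\sum_i q_i=2$. By Lemma~\ref{lem:basic}(b) applied to $A$, identity \eqref{eq:identity} becomes
\[
Q:=\sum_{\{i,j\}}[q_i+q_j-1]_+=1.
\]
Suppose that all $q_i$ are less than $1$ and at least four are positive. Any two pairs with $q_i+q_j>1$ intersect. So these pairs, of which there is at least one, form a triangle or a star. For a triangle on $\{i,j,l\}$, we have $Q=2(q_i+q_j+q_l)-3<1$. For a single pair, $Q=q_i+q_j-1<1$. For a star with center $i$ and $k\geq 2$ leaves,
\[
Q\leq k(q_i-1)+(2-q_i)=1-(k-1)(1-q_i)<1.
\]
Each case contradicts $Q=1$.
\end{proof}

The other two conditions involve trade in only three houses. Let $X$ be a set of three houses. We let an ordering of $X$ stand for the ranking that starts with this ordering and continues with $H\setminus X$ in a fixed order. Put $\kappa_i=\omega_i(X)$ and $\kappa(S)=\sum_{i\in S}\kappa_i$. By Lemma~\ref{lem:basic}, on profiles of such rankings an \textsl{individually rational} and \textsl{strategy-proof} ordinal rule satisfies the following.
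\begin{itemize}
\item[\textbf{(T1)}] Agent $i$'s shares of the houses in $X$ add up to $\kappa_i$.
\item[\textbf{(T2)}] Each agent receives at least his endowed share of his first house and at most his endowed share of his third house.
\item[\textbf{(T3)}] If an agent changes his ranking but keeps the same first house, or the same third house, then his share of that house does not change.
\end{itemize}

The next lemma implies that no ordinal rule repairs the failure in Example~\ref{ex:four}.

\begin{lemma}[\textbf{Two concentrated endowments}]\label{lem:concentrated}
Suppose that, after relabeling, there are distinct agents $1,2,3,4$ and distinct houses $a,b,c$ with
\[
\omega_1(\{a,b\})=\omega_2(\{a,c\})=1,\qquad \omega_3(\{a,c\})>0,\qquad \omega_4(\{a,b\})>0.
\]
Then $\omega$ is not admissible.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Suppose that a rule witnessing admissibility exists, and let $X=\{a,b,c\}$. Split $N\setminus\{1,2\}$ into a set $N_c\ni 3$, whose members report $cab$, and a set $N_b\ni 4$, whose members report $bac$. Since $\kappa_1=\kappa_2=1$, we have $\kappa(N_b)+\kappa(N_c)=1$. We vary only the reports of agents 1 and 2.\smallskip

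\noindent\textit{Reports $(cab,acb)$.} By (T2), agent 2 does not hold $b$. Suppose that he holds $c$. Then another agent $j$ holds $a$. By \textsl{pair efficiency}, $j$ prefers $a$ to $c$, so $j\in N_b$. By (T1), the members of $N_b$ then receive less than $\kappa(N_b)\leq 1$ of $b$ in total. So an agent outside $N_b$ holds $b$. He prefers $a$ to $b$ while $j$ prefers $b$ to $a$, contradicting \textsl{pair efficiency}. Hence agent 2 receives all of $a$.\smallskip

\noindent\textit{Reports $(cab,abc)$.} By (T3), agent 2 still receives all of $a$. By (T1) for $N_b$ and (T2) for $N_c$, agent 1's share of $b$ is at least
\[
1-\kappa(N_b)-\sum_{i\in N_c}\omega_{ib}=\sum_{i\in N_c}\omega_i(\{a,c\})>0.
\]

\noindent\textit{Reports $(acb,abc)$.} By (T3), agent 1 still holds $b$. The hypotheses and this last profile are invariant under simultaneously exchanging $1$ with $2$, $3$ with $4$, $b$ with $c$, and $N_b$ with $N_c$. The same argument therefore shows that agent 2 holds $c$. Since $c\succ_1 b$ and $b\succ_2 c$, this contradicts \textsl{pair efficiency}.
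\end{proof}

\begin{lemma}[\textbf{Three co-owners and a sole owner}]\label{lem:block}
Suppose that, after relabeling, agents $1,2,3$ own only houses in $\{a,b,c\}$, agent 4 owns all of a fourth house $d$, and $\omega_{1a},\omega_{2a},\omega_{3b},\omega_{3c}>0$. Then $\omega$ is not admissible.
\end{lemma}

\begin{proof}[\textbf{Proof}]
Suppose that a rule witnessing admissibility exists. Let $X=\{a,b,d\}$ and $\gamma=\omega_{3c}$. Then $\kappa_3=1-\gamma$ and $\kappa_4=1$. Agents $i\geq 5$ have $\kappa_i=0$; they report a fixed ordering of $X$ and hold no house of $X$. Agent 3 reports $bad$ and agent 4 reports $abd$. For $S\subseteq\{1,2\}$, let the agents in $S$ report $dab$ and those in $\{1,2\}\setminus S$ report $adb$. Let $\beta(S)$ be the total share of $b$ that agents 1 and 2 then receive. By (T3), neither of them affects his own share of $b$ by switching between these two reports. Hence
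\begin{equation}\label{eq:additive}
\beta(\{1\})+\beta(\{2\})=\beta(\{1,2\})+\beta(\emptyset)\geq\beta(\{1,2\}).
\end{equation}

Let $S=\{1,2\}$, and let agent 4 temporarily report $adb$. By (T2), he does not hold $b$. Suppose that he holds $d$. Then another agent holds $a$, and by \textsl{pair efficiency} this is agent 3. So agent 3 does not receive all of $b$, and agent 1 or 2 holds $b$. That agent prefers $a$ to $b$ while agent 3 prefers $b$ to $a$, a contradiction. Thus agent 4 receives all of $a$. By (T3), he also does so when reporting $abd$. It follows that
\begin{equation}\label{eq:lower}
\beta(\{1,2\})\geq 1-\kappa_3=\gamma.
\end{equation}

Now let $S=\{1\}$, let $x$ be the selected allocation, and suppose that $\beta(\{1\})>0$. Then $b$ is held by an agent who ranks it below $a$ and $d$. By \textsl{pair efficiency}, agent 3 holds neither $a$ nor $d$, and agent 4 does not hold $d$. By (T1) and (T2),
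\[
x_{3b}=1-\gamma\qquad\text{and}\qquad x_{4b}=1-x_{4a}\geq x_{2a}\geq\omega_{2a}.
\]
So $\beta(\{1\})\leq\gamma-\omega_{2a}$. In all cases, then, $\beta(\{1\})\leq[\gamma-\omega_{2a}]_+$. Likewise, $\beta(\{2\})\leq[\gamma-\omega_{1a}]_+$. With \eqref{eq:additive} and \eqref{eq:lower},
\[
\gamma\leq[\gamma-\omega_{1a}]_++[\gamma-\omega_{2a}]_+.
\]
Each term on the right is less than $\gamma$, so both are positive. Hence
\[
\gamma\geq\omega_{1a}+\omega_{2a}=1-\omega_{3a}=\omega_{3b}+\gamma,
\]
which contradicts $\omega_{3b}>0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:ordinal}}]
Existence follows from Proposition~\ref{prop:existence}. For the converse, suppose that $n\geq 4$ and that $\omega$ is fractional and admissible.

Consider the bipartite graph that links each agent to the houses he owns. A connected component contains equally many agents and houses, since both numbers equal the sum of its entries of $\omega$. Call this number its \textit{size}. We use two facts that follow from the row and column sums of $\omega$.
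\begin{itemize}
\item If $m$ agents own only houses from a set of $m$ houses, or if $m$ houses are owned only by agents from a set of $m$ agents, then these agents and houses form a union of components.
\item In a component of size at least two, every agent owns at least two houses and every house has at least two owners.
\end{itemize}

Since $\omega$ is fractional, some component $K$ has size $k\geq 2$. All other components have size one. Indeed, two houses from different components of size at least two would have at least four owners, none of whom owns only these houses, contradicting Lemma~\ref{lem:two}.\smallskip

\noindent\textbf{\textit{Case 1.}} $k=2$.

There are two agents $1,2$ outside $K$, who own whole houses $b,c$. Let $3,4$ be the agents of $K$ and $a$ one of its houses. Lemma~\ref{lem:concentrated} gives a contradiction.\smallskip

\noindent\textbf{\textit{Case 2.}} $k=3$.

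Some agent 4 outside $K$ owns a whole house $d$. The $3\times 3$ block of $\omega$ on $K$ has at most one zero in each row and in each column. Label its agents $1,2,3$ and its houses $a,b,c$ so that $\omega_{3a}=0$ if the block has any zero. Then $\omega_{1a},\omega_{2a},\omega_{3b},\omega_{3c}>0$, and Lemma~\ref{lem:block} gives a contradiction.\smallskip

For the remaining cases, call an agent \textit{narrow} if he owns exactly two houses.\smallskip

\noindent\textbf{\textit{Case 3.}} $k\geq 4$, and two narrow agents $1,2$ own a common house $a$.

They do not own the same two houses, since otherwise $k=2$. So agent 1 owns $a,b$ and agent 2 owns $a,c$, with $b\neq c$. The other agents own one unit of $\{a,b,c\}$ in total. This unit is spread over at least two of them, since otherwise $k=3$. Let $J_b$ be the set of agents $i\neq 1,2$ with $\omega_i(\{a,b\})>0$, and define $J_c$ in the same way. Then $|J_b\cup J_c|\geq 2$. Both sets are nonempty, because $b$ and $c$ each have a second owner. We can thus choose distinct agents $3\in J_c$ and $4\in J_b$, and Lemma~\ref{lem:concentrated} gives a contradiction.\smallskip

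\noindent\textbf{\textit{Case 4.}} $k\geq 4$, and no two narrow agents own a common house.

Then not all agents of $K$ are narrow. So $K$ has more than $2k$ edges, and one of its houses, $c$, has at least three owners. At most one of them is narrow. Since $k\geq 4$, there are two further houses $d,d'$ in $K$ such that no agent has $\omega_i(\{c,d\})=1$ or $\omega_i(\{c,d'\})=1$. By Lemma~\ref{lem:two}, $c$ has exactly three owners, and they include all owners of $d$ and of $d'$. These three agents and $c,d,d'$ form a union of components, contradicting $k\geq 4$.
\end{proof}

\subsection{Ex ante efficient rules}

We now drop ordinality. Lemma~\ref{lem:basic} is then unavailable, and a different argument is needed.

\begin{theorem}[\textbf{Endowments that admit an ex ante efficient rule}]\label{thm:cardinal}
A rule satisfying \textsl{individual rationality}, \textsl{ex ante efficiency}, and \textsl{strategy-proofness} exists if and only if $n=2$ or $\omega$ is deterministic.
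\end{theorem}

When utilities are almost identical, an agent who owns two houses can use his shares to make small payments. We show that he must then obtain the entire gain from buying a third house, although a seller can secure part of that gain. This is a version without money of the deficit in efficient trade noted by \citet{Vickrey}.

\begin{proof}[\textbf{Proof}]
Existence follows from Proposition~\ref{prop:existence}. Suppose that $n\geq 3$, $\omega$ is fractional, and $\varphi$ has the three properties. Some agent, say 1, owns two houses $a$ and $c$. Let $b$ be a third house. Since $\omega_{1b}<1$, another agent, say 2, owns $b$.\smallskip

\noindent\textbf{Step 1: a common utility vector.} Choose distinct numbers $(v_h)_{h\neq b}$, with $v_a$ the largest, and set
\[
v_b=\sum_{h\neq b}\frac{\omega_{1h}}{1-\omega_{1b}}\,v_h.
\]
The weights of $a$ and $c$ are positive. Hence $v_b<v_a$, and each equation $v_b=v_h$, $h\neq b$, describes a hyperplane that our choice can avoid. So we may assume $v\in\mathcal{U}$.

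Define an allocation $y$ by $y_{1b}=1$ and
\[
y_{jh}=\omega_{jh}+\omega_{jb}\,\frac{\omega_{1h}}{1-\omega_{1b}}\qquad(j\neq 1,\ h\neq b),
\]
with all other entries zero. Then $v\cdot y_i=v\cdot\omega_i$ for all $i$.

Since agent 1 owns $a$, each $j\neq 1$ owns a house other than $a$. Starting from $\omega$, let $j$ swap a little of that house for agent 1's $a$. For a sufficiently small $\delta>0$, common to all $j$, this gives allocations $z^j$ with
\[
v\cdot z^j_j=v\cdot\omega_j+\delta,\qquad v\cdot z^j_1=v\cdot\omega_1-\delta,\qquad z^j_i=\omega_i\quad(i\neq 1,j).
\]

Let $v^r$ be obtained from $v$ by adding $r$ to coordinate $b$. Fix $s$ with $0<s<\delta\omega_{2b}/2$ such that $v^r\in\mathcal{U}$ for all $r\in[0,s]$. For $0\leq t<r\leq s$, let
\[
x(r,t)=\varphi(v^r,v^t,v,\ldots,v).
\]
Let $\Gamma_i(r,t)$ be agent $i$'s gain over $\omega_i$ at this allocation, measured by his reported utility vector. Omitting the arguments, \textsl{individual rationality} gives $\Gamma_i\geq 0$, and feasibility gives
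\begin{equation}\label{eq:gains}
\sum_{i\in N}\Gamma_i=r(x_{1b}-\omega_{1b})+t(x_{2b}-\omega_{2b}).
\end{equation}

\noindent\textbf{Step 2: agent 1 receives most of $b$.} We claim that
\begin{equation}\label{eq:most}
(r-t)\big(1-x_{1b}(r,t)\big)\leq r^2/\delta.
\end{equation}
Put $\lambda_2=(\Gamma_2+t\omega_{2b})/\delta$, $\lambda_j=\Gamma_j/\delta$ for $j\geq 3$, and $\lambda=\sum_{j\neq 1}\lambda_j$. By \eqref{eq:gains},
\begin{equation}\label{eq:lambda}
\Gamma_1+\delta\lambda=rx_{1b}+tx_{2b}-r\omega_{1b}\leq r.
\end{equation}
So $\lambda\leq r/\delta<1$, and $(1-\lambda)y+\sum_{j\neq 1}\lambda_jz^j$ is an allocation. At this allocation, each $j\geq 3$ gains $\delta\lambda_j=\Gamma_j$, and agent 2 gains at least $\delta\lambda_2-t\omega_{2b}=\Gamma_2$. Agent 1 gains at least $-\delta\lambda+r(1-\lambda-\omega_{1b})$. By \textsl{ex ante efficiency}, this last number is at most $\Gamma_1$. Using \eqref{eq:lambda},
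\[
rx_{1b}+tx_{2b}\geq r(1-\lambda)\geq r-r^2/\delta.
\]
Since $x_{2b}\leq 1-x_{1b}$, claim \eqref{eq:most} follows.\smallskip

\noindent\textbf{Step 3: a manipulation.} Let the true profile be $(v^s,v,\ldots,v)$. If agent 1 reports $v^r$ with $0<r<s$, then by \eqref{eq:most} his true gain is
\[
\Gamma_1(r,0)+(s-r)\big(x_{1b}(r,0)-\omega_{1b}\big)\geq(s-r)(1-r/\delta-\omega_{1b}).
\]
Letting $r\to 0$, \textsl{strategy-proofness} yields $\Gamma_1(s,0)\geq s(1-\omega_{1b})$. By \eqref{eq:gains}, this forces $\Gamma_2(s,0)=0$.

Now let agent 2 report $v^t$ with $t=s/2$. By \eqref{eq:most}, $x_{2b}(s,t)\leq 2s/\delta<\omega_{2b}$. His true gain is therefore
\[
\Gamma_2(s,t)+t\big(\omega_{2b}-x_{2b}(s,t)\big)>0=\Gamma_2(s,0),
\]
contradicting \textsl{strategy-proofness}.
\end{proof}

\subsection{Deterministic endowments}

It remains to describe the rules that are available at deterministic endowments. A cardinal rule could offer an agent a gamble that sometimes leaves him with a house worse than his own. The next theorem shows that this freedom yields no new rule.

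\begin{theorem}[\textbf{TTC characterization among cardinal rules}]\label{thm:ttc}
Let $\omega$ be deterministic. Then $\mathrm{TTC}^\omega$ is the only rule that is \textsl{individually rational}, \textsl{pair efficient}, and \textsl{strategy-proof}.
\end{theorem}

We follow the cycle-by-cycle approach of \citet{Svensson}. The backward induction in Step~1 adapts an argument of \citet{GT} for deterministic rules. Limits are needed here because, in general, \textsl{individual rationality} only makes bad houses unlikely.

\begin{proof}[\textbf{Proof}]
By Proposition~\ref{prop:existence}, $\mathrm{TTC}^\omega$ has the three properties. Let $\varphi$ have them too, and fix a profile $u$. We show by induction over the cycles of the TTC algorithm at $u$ that the agents removed so far receive their TTC houses for sure whenever they all report according to $u$, whatever the others report.

Assume this for the set $D$ of agents removed before a cycle $C$. Let $D$ report according to $u$, and fix arbitrary reports outside $D\cup C$. Then members of $C$ can hold only houses from the set $H'$ of houses not owned by $D$. Write $C=\{1,\ldots,k\}$, where agent $i$ owns $g_i$, his best house in $H'$ under $u_i$ is $g_{i+1}$, and $g_{k+1}=g_1$. If $k=1$, \textsl{individual rationality} gives the claim. Let $k\geq 2$.

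For houses $g\neq h$ and an integer $M\geq 1$, choose $v(g,h,M)\in\mathcal{U}$ with value $1$ at $g$, value $0$ at $h$, and values in $[-M-1,-M]$ elsewhere. For every lottery $p$,
\begin{equation}\label{eq:lottery}
v(g,h,M)\cdot p\geq-\eta\quad\text{implies}\quad p(\{g,h\})\geq 1-(1+\eta)/M.
\end{equation}
Call $i\in C$ \textit{$M$-cautious} if he reports $v(g_{i+1},g_i,M)$. By \textsl{individual rationality} and \eqref{eq:lottery}, his lottery then satisfies
\begin{equation}\label{eq:cautious}
x_i(\{g_i,g_{i+1}\})\geq 1-1/M.
\end{equation}

\noindent\textbf{Step 1: one agent faces cautious agents.} Let agents $2,\ldots,k$ be $M$-cautious, and let $\pi_M(m)$ be the supremum over agent 1's reports of his share of $g_m$. We show that $\pi_M(m)\to 1$ as $M\to\infty$, for $m=k+1,k,\ldots,2$. First, $\pi_M(k+1)=1$, since agent 1 keeps his house if he ranks it first.

Let $2\leq m\leq k$ and assume $\pi_M(m+1)\to 1$. Fix $L$, and let $x$ be the allocation selected when agent 1 reports $v(g_m,g_{m+1},L)$. By \textsl{strategy-proofness}, $x_1$ is worth at least $-\eta_M$ under this vector, where $\eta_M=(L+1)(1-\pi_M(m+1))\to 0$. Suppose that $x_{1g_{m+1}}>1/M$. Then $x_{mg_{m+1}}<1-1/M$, so agent $m$ holds $g_m$ by \eqref{eq:cautious}. Agents 1 and $m$ would both gain by swapping, contradicting \textsl{pair efficiency}. Hence, by \eqref{eq:lottery},
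\[
\pi_M(m)\geq x_{1g_m}\geq 1-(1+\eta_M)/L-1/M.
\]
So $\liminf_M\pi_M(m)\geq 1-1/L$ for every $L$, as required.

In particular $\pi_M(2)\to 1$. By symmetry, if the rest of $C$ is $M$-cautious, each $i\in C$ has reports that give him $g_{i+1}$ with probability tending to one.\smallskip

\noindent\textbf{Step 2: returning to $u$.} For nonempty $S\subseteq C$, let $x^{S,M}$ be the allocation selected when $S$ reports according to $u$ and $C\setminus S$ is $M$-cautious. We show by induction on $|S|$ that $x^{S,M}_{ig_{i+1}}\to 1$ for all $i\in C$.

Let $i\in S$. He has reports that give him $g_{i+1}$ with probability tending to one. If $|S|=1$, this is Step~1. Otherwise he can be $M$-cautious, and the induction hypothesis applies to $S\setminus\{i\}$. The vector $u_i$ does not depend on $M$, and $g_{i+1}$ is its unique maximizer in $H'$. So \textsl{strategy-proofness} implies $x^{S,M}_{ig_{i+1}}\to 1$.

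Let $i\in C\setminus S$. If his predecessor's share of $g_i$ tends to one, then by \eqref{eq:cautious} so does his own share of $g_{i+1}$. Going around the cycle from a member of $S$ proves the claim for all of $C$.

For $S=C$, the allocation does not depend on $M$. Thus each $i\in C$ receives $g_{i+1}$ for sure, which completes the induction over cycles.
\end{proof}

The three theorems combine into the following statement.

\begin{corollary}[\textbf{Joint characterization of endowment and rule}]\label{cor:joint}
Let $\varphi$ be \textsl{individually rational} and \textsl{strategy-proof}. Suppose that either $n\geq 4$ and $\varphi$ is ordinal and \textsl{pair efficient}, or $n\geq 3$ and $\varphi$ is \textsl{ex ante efficient}. Then $\omega$ is deterministic and $\varphi=\mathrm{TTC}^\omega$.
\end{corollary}

\begin{problem}[\textbf{Cardinal rules with ordinal efficiency}]
Our results do not cover rules that use cardinal information but are only required to be \textsl{ordinally efficient}. For $n\geq 4$, can such a rule be \textsl{individually rational} and \textsl{strategy-proof} at some fractional endowment?
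\end{problem}

\section{Discussion}\label{sec:discussion}

\subsection{Proposition~\ref{prop:identity} and Bogomolnaia and Moulin (2001)}

\citet{BM} prove that for $n\geq 4$ no ordinal rule is \textsl{ordinally efficient}, is \textsl{strategy-proof}, and gives equal lotteries to agents with equal rankings. This follows at once from \eqref{eq:identity}. Under equal treatment, $x_i^{\emptyset}(B)=2/n$ for all $i$. Lemma~\ref{lem:basic}(a) gives $x_j^{\{j\}}(B)=2/n$, so equal treatment gives $x_i^{\{j\}}(B)=2/n$ for $i\neq j$. Applying the lemma again, $x_i^{\{i,j\}}(B)=2/n\leq 1/2$. The left side of \eqref{eq:identity} is then zero, a contradiction.

\citet{CY} and \citet{MS} show that this impossibility requires only the invariance property of Lemma~\ref{lem:basic}(a). The same is true of Theorem~\ref{thm:ordinal}, since its impossibility part uses \textsl{strategy-proofness} in no other way.

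\subsection{Proposition~\ref{prop:identity} and Nesterov (2017)}

At least one term in \eqref{eq:identity} is positive. This limits what any rule can promise, with or without endowments.

\begin{corollary}[\textbf{A limit on guarantees}]\label{cor:guarantee}
Let $n\geq 4$ and let $\varphi$ be a \textsl{pair efficient} and \textsl{strategy-proof} ordinal rule. For any two houses, there is a profile at which all agents rank these two houses last and some agent's shares of them add up to more than $1/2$.
\end{corollary}

\textsl{Individual rationality} with respect to equal division would bound this total by $2/n$. So Corollary~\ref{cor:guarantee} implies the result of \citet{Nesterov} mentioned in the introduction. It also shows that the bound is missed by more than $1/2-2/n$, a margin that grows with the size of the market.

\section{Conclusion}\label{sec:conclusion}

For markets with strict preferences and doubly stochastic endowments, the following table lists the endowments at which an \textsl{individually rational} and \textsl{strategy-proof} rule of the stated kind exists.

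\begin{center}
\begin{tabular}{l|ccc}
 & $n=2$ & $n=3$ & $n\geq 4$\\ \hline
ordinal and \textsl{pair efficient} & all & all & deterministic\\
ordinal and \textsl{ordinally efficient} & all & all & deterministic\\
\textsl{ex ante efficient} & all & deterministic & deterministic
\end{tabular}
\end{center}

At deterministic endowments, the rule is necessarily the TTC rule. Outside the smallest markets, therefore, no restriction on the pattern of shared ownership restores the three properties, short of excluding shared ownership altogether.

\end{document}
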